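\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\cF}{\mathcal F}

\title{Convex bodies with a prescribed combination of area measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the regular Christoffel-Minkowski problem for an arbitrary non-negative combination of area measures, under the Guan-Ma condition for each measure that occurs. No symmetry of the data and no relation among the coefficients is assumed, and the equation is in general neither concave nor convex. We also show that the exponents in the $C^{1,1}$ estimates of Guan and Zhang for degenerate equations are optimal in every positive degree, contrary to what was expected.
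\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with convex solutions of the equation
\begin{equation}\label{main}
\alpha_1\sigma_1(W_u)+\alpha_2\sigma_2(W_u)+\cdots+\alpha_n\sigma_n(W_u)=\phi(x),\qquad x\in\Sn,
\end{equation}
where $n\ge2$, the $\alpha_j$ are non-negative constants and $\phi$ is a positive function. Here $W_u=(u_{ij}+u\delta_{ij})$, derivatives are covariant derivatives in an orthonormal frame, and $\sigma_j$ is the $j$-th elementary symmetric function of the eigenvalues. If $W_u>0$, then $u$ is the support function of a convex body in $\mathbb R^{n+1}$ and the eigenvalues of $W_u$ are its principal radii. Up to a constant factor, $\sigma_j(W_u)\,dx$ is the $j$-th area measure of the body. Each area measure has its centroid at the origin, so \eqref{main} can be solved only if
\begin{equation}\label{centroid}
\int_{\Sn}x\,\phi(x)\,dx=0 .
\end{equation}

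When just one coefficient $\alpha_j$ is non-zero, \eqref{main} is the Christoffel-Minkowski problem. For $j=n$, condition \eqref{centroid} is sufficient, see Cheng-Yau \cite{CY} and Pogorelov \cite{Pog}. For $j<n$ it is not. The case $j=1$ was settled by Firey and Berg, see \cite{Schneider}, and bodies of revolution are treated by Mussnig-Ulivelli \cite{MU}. For general data, the basic existence theorem is due to Guan-Ma \cite{GM}, with a homotopy hypothesis removed by Sheng-Trudinger-Wang \cite{STW}: a smooth solution with $W_u>0$ exists if \eqref{centroid} holds and $W_{\phi^{-1/j}}\ge0$.

The problem of prescribing a combination of area measures goes back to Schneider \cite{Schneider}. It motivated the work of Guan-Zhang \cite{GZ}, who list the existence and uniqueness of convex solutions of \eqref{main} as open. They study the related equation
\begin{equation}\label{GZeq}
\sigma_k+\alpha(x)\sigma_{k-1}=\sum_{\ell=0}^{k-2}\alpha_\ell(x)\sigma_\ell,\qquad \alpha_\ell\ge0,
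\end{equation}
whose signs make it concave. For symmetric data they obtain admissible solutions, which need not be convex. They also ask for a constant rank theorem for inhomogeneous equations on $\Sn$.

Our main result answers the existence question. The hypothesis that is known to suffice for each area measure separately suffices for all of their combinations.

\begin{theorem}\label{thm1}
Let $\alpha_1,\dots,\alpha_n\ge0$ be constants, not all zero. Let $\phi\in C^\infty(\Sn)$ be positive and satisfy \eqref{centroid}. Suppose that
\begin{equation}\label{GMcond}
W_{\phi^{-1/j}}\ge0\quad\text{for every }j\le n-1\text{ with }\alpha_j>0 .
\end{equation}
Then \eqref{main} has a solution $u\in C^\infty(\Sn)$ with $W_u>0$.
\end{theorem}

For instance, \eqref{GMcond} holds for all $j$ if $((\log\phi)_{pq})\le(\delta_{pq})$. We can also treat variable coefficients, which are best written as
\begin{equation}\label{var}
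\sum_{j=l}^n b_j(x)^j\,\sigma_j(W_u)=1,\qquad b_l>0,\quad b_j\ge0,
\end{equation}
where $1\le l\le n$ is the lowest degree present. Equation \eqref{main} is the case $b_j=(\alpha_j/\phi)^{1/j}$. In general there is no analogue of \eqref{centroid}, and we use the invariance assumption of \cite{GG,GZ}.

\begin{theorem}\label{thm2}
Let $b_l>0$ and $b_{l+1},\dots,b_n\ge0$ be smooth, with $W_{b_j}\ge0$ for $j\le n-1$. Suppose that they are invariant under a group $\mathcal G\subset O(n+1)$ with no fixed point on $\Sn$. Then \eqref{var} has a smooth $\mathcal G$-invariant solution with $W_u>0$.
\end{theorem}

Both theorems rest on the following estimates, which need no symmetry. Part (ii) is a quantitative full rank theorem for inhomogeneous equations.

\begin{theorem}\label{thm3}
Let $u\in C^4(\Sn)$ solve \eqref{var} with $W_u\ge0$. Assume that $b_l\ge1/\Lambda$ and $\|b_j\|_{C^2}\le\Lambda$ for all $j$. There is $C=C(n,\Lambda)$ such that
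\begin{itemize}
\item[(i)] $W_u\le C\,I$;
\item[(ii)] if $W_{b_j}\ge0$ for all $j\le n-1$, then $W_u\ge C^{-1}I$.
\end{itemize}
\end{theorem}

The main difficulty is that \eqref{main} is not a concave equation (Example \ref{ex}). Concavity is what gives the upper bound in \cite{GM,GZ}. The curvature estimates of Li-Ren-Wang \cite{LRW} for sums of elementary symmetric functions likewise assume a concavity property, which restricts the coefficients. For (i), we show that when $l\ge3$ the equation becomes concave wherever a principal radius is large. When $l=2$ this argument breaks down, and we replace the usual test function $\sigma_1$ by $\sigma_1-A\sigma_3$.

For (ii), we observe that \eqref{var}, written in terms of the principal curvatures, is of the form \eqref{GZeq}, and is concave jointly in the curvatures and the $b_j$. Inverse convexity is the usual source of constant rank theorems, see Caffarelli-Guan-Ma \cite{CGM}, Bian-Guan \cite{BG} and Bryan-Ivaki-Scheuer \cite{BIS}. In our situation no estimate beyond $C^2$ is available until (ii) is known. We therefore use the weak Harnack inequality, an idea of Sz\'ekelyhidi-Weinkove \cite{SW}, with constants that depend only on (i). Passing to the inverse matrix for the Evans-Krylov estimate is an idea used by Collins-Sz\'ekelyhidi \cite{CS} for the equation $\sigma_1+b\,\sigma_n=C$ in $\mathbb R^n$.

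\medskip

The same exponents appear in the degenerate case of \eqref{GZeq}. Following Krylov \cite{Krylov} and Dong \cite{Dong}, Guan and Zhang proved $C^{1,1}$ estimates on $\Sn$ and in domains when $\alpha_\ell=g_\ell^{\,p_\ell}$, with $g_\ell\in C^{1,1}$ and $p_\ell\ge k-\ell$. By analogy with the Monge-Amp\`ere equation \cite{GTW,Wang}, they expected the optimal exponent to be $k-\ell-1$. This is false for every $\ell\ge1$.

\begin{theorem}\label{thm4}
Let $1\le\ell\le k-2$, $k\le n$ and $0<p<k-\ell$. For every $N\ge1$ the following hold, in each case with a smooth function $g>0$ satisfying $\|g\|_{C^2}\le1$.
\begin{itemize}
\item[(i)] The equation $\sigma_k(W_u)=g^p\sigma_\ell(W_u)$ on $\Sn$ has a smooth solution with $W_u>0$ and $\max|W_u|\ge N$.
\item[(ii)] The equation $\sigma_k(D^2u)=g^p\sigma_\ell(D^2u)$ on the closed unit ball $B\subset\mathbb R^n$ has a smooth solution with $D^2u>0$,
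\[
\sup_B|u|+\sup_{\partial B}|D^2u|\le C(n)\qquad\text{and}\qquad |D^2u(0)|\ge N .
\]
\end{itemize}
\end{theorem}

In \S2 we establish the algebraic properties of the operator. In \S3 we prove Theorem \ref{thm3} and deduce Theorems \ref{thm1} and \ref{thm2} by a degree argument. Theorem \ref{thm4} is proved in \S4, and \S5 describes what remains open.

\section{Convexity and concavity of the equation}

Let $\Gamma_j=\{\lambda\in\mathbb R^n:\sigma_1(\lambda)>0,\dots,\sigma_j(\lambda)>0\}$, and let $(\lambda|p)$ denote $\lambda$ with its $p$-th entry deleted. We use the following standard facts.
\begin{itemize}
\item If $\lambda\in\overline\Gamma_j$ and $j\ge2$, then $(\lambda|p)\in\overline\Gamma_{j-1}$.
\item $(\sigma_j/\sigma_i)^{1/(j-i)}$ is concave in $\Gamma_j$ for $0\le i<j$, and $\sigma_{j+1}/\sigma_j$ is concave in $\Gamma_j$, see \cite{HS,GZ}.
\item For $\lambda\in\Gamma_j$ and $\xi\in\mathbb R^n$, the polynomial $t\mapsto\sigma_j(\lambda+t\xi)$ has only real roots \cite{Garding}.
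\end{itemize}

If $F$ is a linear combination of the $\sigma_j$, we write $F^p=\partial F/\partial\lambda_p$ and $F^{pq}=\partial^2F/\partial\lambda_p\partial\lambda_q$. At a diagonal matrix, the second derivative of $F$ in the direction of a symmetric matrix $\xi$ is
\begin{equation}\label{second}
F''(\xi,\xi)=\sum_{p\ne q}F^{pq}\big(\xi_{pp}\xi_{qq}-\xi_{pq}^2\big).
\end{equation}

\begin{example}\label{ex}{\rm
Let $n=3$ and $F=\sigma_1+\sigma_3$. At $\lambda=(c,0,0)$ with $c>0$, the vectors $(-2,1,1)$ and $(0,1,-1)$ are tangent to the level set of $F$. The values of $F''$ on them are $2c$ and $-2c$. So the level set is saddle shaped at nearby points of $\Gamma_3$, and no function of $F$ gives a concave or convex equation.}
\end{example}

What the equation does possess is a convexity property in the inverse variables. Put
\[
\cF(\lambda,b)=\sum_{j=l}^n b_j^j\,\sigma_j(\lambda).
\]
For $\xi\in\mathbb R^n$ and $\eta=(\eta_l,\dots,\eta_n)$, let $D\cF[\xi,\eta]$ and $D^2\cF[\xi,\eta]$ be the first and second derivatives of $t\mapsto\cF(\lambda+t\xi,b+t\eta)$ at $t=0$.

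\begin{proposition}\label{convex}
Let $\lambda_p\ge0$, $b_j\ge0$, $b_l>0$ and $\cF(\lambda,b)=1$. Suppose that $D\cF[\xi,\eta]=0$, and that $\xi_p=0$ whenever $\lambda_p=0$. Then
\[
Q(\xi,\eta):=D^2\cF[\xi,\eta]+2\sum_{\lambda_p>0}\cF^p\,\frac{\xi_p^2}{\lambda_p}\ \ge0 .
\]
\end{proposition}

\begin{proof}
Since $\cF=1$, we have $\sigma_l(\lambda)>0$, and hence $\partial\cF/\partial b_l>0$. So we can perturb $\lambda$ and $b$, and restore the two constraints by adjusting $b_l$ and $\eta_l$. By continuity we may assume that all $\lambda_p$ and $b_j$ are positive.

Let $\kappa_p=1/\lambda_p$, so that $\sigma_j(\lambda)=\sigma_{n-j}(\kappa)/\sigma_n(\kappa)$. Consider
\begin{equation}\label{Theta}
\Theta(\kappa,b)=\frac{\sigma_n}{\sigma_{n-1}}(\kappa)\,\big(1-\cF(\lambda,b)\big)
=\frac{\sigma_n}{\sigma_{n-1}}(\kappa)-\sum_{j=l}^n b_j^j\,\frac{\sigma_{n-j}}{\sigma_{n-1}}(\kappa).
\end{equation}
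The term with $j=1$, if present, is linear. For $j\ge2$ the $j$-th term of the sum is $b_j^j/h_j^{j-1}$, where $h_j=(\sigma_{n-1}/\sigma_{n-j})^{1/(j-1)}$ is positive and concave. The function $(b,h)\mapsto b^j/h^{j-1}$ is convex, and it decreases in $h$. Hence $\Theta$ is jointly concave in $(\kappa,b)$.

Restrict to the line $\kappa_p(t)=\kappa_p-t\xi_p/\lambda_p^2$, $b(t)=b+t\eta$. Along it, $\lambda_p'(0)=\xi_p$ and $\lambda_p''(0)=2\xi_p^2/\lambda_p$. Thus $1-\cF$ and its first derivative vanish at $t=0$, and its second derivative is $-Q(\xi,\eta)$. Since $\Theta''\le0$, we get $Q\ge0$.
\end{proof}

We will also need that $Q$ is coercive in $\xi$. For $I\subset\{1,\dots,n\}$ put $\lambda_I=\prod_{p\in I}\lambda_p$. Expanding the square gives
\[
D^2\cF[\xi,0]+\sum_{\lambda_p>0}\cF^p\frac{\xi_p^2}{\lambda_p}
=\sum_{j=l}^n b_j^j\sum_{|I|=j}\lambda_I\Big(\sum_{p\in I,\ \lambda_p>0}\frac{\xi_p}{\lambda_p}\Big)^2\ge0 .
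\]
Therefore, if $\lambda$ and $b$ are bounded and the $\cF^p$ are bounded below by a positive constant, then
\begin{equation}\label{coercive}
Q(\xi,\eta)\ge c|\xi|^2-C|\eta|^2 .
\end{equation}

The next lemma shows when the concavity of $\sigma_l$ dominates the terms of higher degree. For $\lambda\in\Gamma_l$ and $\xi\in\mathbb R^n$, primes denote derivatives at $\lambda$ in the direction $\xi$. Write $\sigma_l(\lambda+t\xi)=\sigma_l(\lambda)\prod_{i=1}^l(1+t\,t_i)$ with real $t_i$, and set $\|\xi\|^2=\sum t_i^2$. Then
\begin{equation}\label{norm}
|\sigma_l'|\le\sqrt l\,\sigma_l\|\xi\|,\qquad \sigma_l''=\frac{(\sigma_l')^2}{\sigma_l}-\sigma_l\|\xi\|^2 .
\end{equation}
This local norm is familiar from the theory of hyperbolic barrier functions \cite{Guler}.

\begin{lemma}\label{dominate}
Let $l\ge2$, $\lambda_1\ge\dots\ge\lambda_n\ge0$ and $\sigma_l(\lambda)>0$. Suppose that $\delta:=\sqrt{\lambda_{l-1}\lambda_l}\le1$. Then for all $j>l$,
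\[
|\sigma_j'|\le C(n)\,\delta\,\sigma_l\|\xi\|,\qquad \sigma_j''\le C(n)\,\delta\,\sigma_l\|\xi\|^2 .
\]
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{dikin}
|\xi_p|\le(\lambda_p+C\delta)\|\xi\|\qquad\text{for all }p .
\end{equation}
By homogeneity, it is enough to show that $\|\xi\|\le1$ implies $|\xi_p|\le\lambda_p+C\delta$. If $\|\xi\|\le1$, then $\sigma_l(\lambda+t\xi)\neq0$ for $|t|<1$. So $\mu^\pm=\lambda\pm\xi$ lie in $\overline\Gamma_l$.

Let $s^\pm=\sum_{p\ge l}\mu_p^\pm$. Deleting the first $l-1$ entries, or the first $l-2$ entries, shows that $s^\pm\ge0$ and $\mu_{l-1}^\pm+s^\pm\ge0$. Since $\mu^++\mu^-=2\lambda$, it follows that
\[
s^\pm\le C\lambda_l,\qquad \mu^\pm_{l-1}+s^\pm\le C\lambda_{l-1}.
\]
Moreover $\sigma_2(\mu_{l-1}^\pm,\dots,\mu_n^\pm)\ge0$, which means that
\[
\sum_{p\ge l}(\mu_p^\pm)^2\le (s^\pm)^2+2s^\pm\mu_{l-1}^\pm\le C\delta^2 .
\]
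For $p<l$, delete the first $l$ entries except the $p$-th. This gives $\mu_p^\pm\ge-\sum_{q>l}\mu_q^\pm\ge-C\delta$. Thus $\mu_p^\pm\ge-C\delta$ for every $p$, and \eqref{dikin} follows.

As $\lambda_l\le\delta$, we have $\sigma_m\le C\delta^{m-l}\sigma_l$ for $m\ge l$. By \eqref{dikin},
\[
|\sigma_j'|\le C(\sigma_j+\delta\sigma_{j-1})\|\xi\|,\qquad
|\sigma_j''|\le C(\sigma_j+\delta\sigma_{j-1}+\delta^2\sigma_{j-2})\|\xi\|^2 .
\]
This proves the first inequality of the lemma for $j>l$, and the second for $j\ge l+2$.

For $j=l+1$, let $r=\sigma_{l+1}/\sigma_l$. Then $0\le r\le C\delta$ and $r''\le0$. The first inequality and \eqref{norm} give $|r'|\le C\delta\|\xi\|$. Hence
\[
\sigma_{l+1}''\le2r'\sigma_l'+r\sigma_l''\le C\delta\sigma_l\|\xi\|^2 .\qedhere
\]
\end{proof}

\section{Existence of convex solutions}

\subsection{The a priori estimates}

Throughout this subsection $u$ is as in Theorem \ref{thm3}. We write $W=W_u$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_n\ge0$. The positive constants $c$ and $C$ depend only on $n$ and $\Lambda$. The tensor $W_{pqi}$ is totally symmetric, and at a point where $W$ is diagonal,
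\begin{equation}\label{comm}
W_{ppii}=W_{iipp}+\lambda_p-\lambda_i .
\end{equation}
Dividing \eqref{var} by $b_l^l$, we obtain
\begin{equation}\label{normalized}
F:=\sigma_l(W)+\sum_{j>l}a_j(x)\sigma_j(W)=f(x),\qquad a_j=\frac{b_j^j}{b_l^l},\quad f=\frac1{b_l^l}.
\end{equation}
We have $\lambda_1\cdots\lambda_l\le\sigma_l\le f$. So $\lambda_l\le C$, and $\sigma_j\le C\sigma_l$ for $j\ge l$. Consequently
\begin{equation}\label{basic}
c\le\sigma_l\le C,\qquad \sigma_j\le C\quad(j\ge l),\qquad \sum_iF^i\lambda_i\le C .
\end{equation}

\subsubsection{Upper bound for the principal radii}

We prove Theorem \ref{thm3}(i). For $l=1$ it is contained in \eqref{basic}.

Let $W_p$ denote the matrix $\nabla_pW$. Differentiating \eqref{normalized} once and twice in the direction $e_p$, and using \eqref{basic}, we find at a point where $W$ is diagonal
\begin{align}
\sum_iF^iW_{iip}&=O(1),\label{d1}\\
\sum_iF^iW_{iipp}&=-F''(W_p,W_p)-2\sum_{j>l}(a_j)_p\,\sigma_j'(W_p)+O(1).\label{d2}
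\end{align}

\smallskip
\noindent{\it Case 1: $l\ge3$.} We work at a maximum point of $H=\sigma_1(W)$. With $\delta=\sqrt{\lambda_{l-1}\lambda_l}$, we have
\[
\delta^{l-1}\le\lambda_2\cdots\lambda_l\le C/\lambda_1 .
\]
So either $\lambda_1\le C$ and we are done, or $\delta$ is as small as we please.

Fix $p$, and let $\xi$ be the diagonal of $W_p$. By \eqref{d1} and Lemma \ref{dominate}, $|\sigma_l'|\le C(1+\delta\|\xi\|)$. The off-diagonal terms in \eqref{second} are non-positive. Hence \eqref{norm} and Lemma \ref{dominate} give, for small $\delta$,
\[
F''(W_p,W_p)+2\sum_{j>l}(a_j)_p\,\sigma_j'(W_p)\le-c\|\xi\|^2+C\big(1+\|\xi\|+\delta\|\xi\|^2\big)\le C .
\]
Maclaurin's inequality gives $\sum F^i\ge\sigma_{l-1}\ge c$. From \eqref{comm} and \eqref{d2},
\[
0\ge\sum_iF^iH_{ii}=\sum_{i,p}F^iW_{iipp}+H\sum_iF^i-n\sum_iF^i\lambda_i\ge cH-C .
\]
This bounds $H$.

\smallskip
\noindent{\it Case 2: $l=2$.} Now $\lambda_1\lambda_2$ need not be small. We work at a maximum point of
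\[
P=\sigma_1(W)-A\,\sigma_3(W),
\]
where $A\ge1$ will be chosen depending only on $n$ and $\Lambda$. (If $n=2$, then $\sigma_3=0$ and $a_3=0$.) Since $\sigma_3$ is bounded, it is enough to bound $L=\lambda_1$ at this point. We may assume that $L$ is large in terms of $A$. The symbols $C_A$ and $O_A$ indicate dependence on $A$, while $C$ and $O$ are independent of $A$.

For $p\ge2$ we have $\lambda_p=O(L^{-1})$. Also $L\sigma_1(\lambda|1)=f+O(L^{-1})$. Therefore, for distinct $p,q\ge2$,
\begin{equation}\label{orders}
\begin{gathered}
F^1=f/L+O(L^{-2}),\qquad F^p=L+O(1),\\
F^{1q}=1+O(L^{-1}),\qquad F^{pq}=a_3L+O(1),\\
P^1=1+O_A(L^{-2}),\qquad P^p=1-AL\,\sigma_1(\lambda|1p)+O_A(L^{-2})=O_A(1).
\end{gathered}
\end{equation}
For $1\le i\le n$, put
\[
X_i^2=\sum_{p,q\ge2}W_{pqi}^2,\qquad s_i=\sum_{p\ge2}W_{ppi}.
\]
The condition $\nabla P=0$ and equation \eqref{d1} give, in this order,
\begin{equation}\label{constraints}
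|W_{11i}|\le C_AX_i,\qquad |s_i|\le C_A(1+X_i)/L .
\end{equation}
For $j\ge3$ we have $\sigma_{j-1}(\lambda|p)\le C$, so $|\sigma_j'(W_i)|\le C_AX_i$. Furthermore $\sum F^i\ge L$ and $\sum P^p\lambda_p=\sigma_1-3A\sigma_3\ge L/2$. Combining \eqref{second}, \eqref{comm} and \eqref{d2}, we arrive at
\begin{equation}\label{maxP}
0\ge\sum_iF^iP_{ii}\ge T+\frac{L^2}2-C_A\Big(1+\sum_iX_i\Big),
\end{equation}
where
\begin{align*}
T&=\sum_i\big(F^iP''(W_i,W_i)-P^iF''(W_i,W_i)\big)
=\sum_i\sum_{p\ne q}c^i_{pq}\big(W_{pqi}^2-W_{ppi}W_{qqi}\big),\\
c^i_{pq}&=P^iF^{pq}+AF^i\sigma_1(\lambda|pq).
\end{align*}
By \eqref{orders}, for $i,p,q\ge2$ with $p\neq q$,
\begin{align*}
c^1_{pq}&=a_3L+Af+O(1)+O_A(L^{-1}), & c^i_{pq}&=AL^2+O_A(L),\\
c^1_{1q}&=1+O_A(L^{-1}), & c^i_{1q}&=1+AL(\lambda_i-\lambda_q)+O_A(L^{-1}).
\end{align*}

Consider first the terms of $T$ with $p,q\ge2$. We have
\[
\sum_{p,q\ge2,\ p\ne q}\big(W_{pqi}^2-W_{ppi}W_{qqi}\big)=X_i^2-s_i^2 .
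\]
Using $a_3\ge0$ and \eqref{constraints}, we see that these terms add up to at least
\[
\big(Af-C-C_A/L\big)X_1^2+\frac{AL^2}2\sum_{i\ge2}X_i^2-C_A .
\]

The remaining terms are $2\sum_i\sum_{q\ge2}c^i_{1q}(W_{1qi}^2-W_{11i}W_{qqi})$. Their squares contribute a non-negative amount. Indeed, $c^1_{1q}>0$. For $i\ge2$, the quantity $W_{1qi}=W_{qi1}$ is symmetric in $(i,q)$, so the antisymmetric part of $c^i_{1q}$ drops out:
\[
\sum_{i,q\ge2}c^i_{1q}W_{1qi}^2=\big(1+O_A(L^{-1})\big)X_1^2\ge0 .
\]
For the products, \eqref{constraints} gives
\begin{align*}
\Big|\sum_{q\ge2}c^1_{1q}W_{111}W_{qq1}\Big|&\le|W_{111}|\big(|s_1|+C_AX_1/L\big)\le C_A(1+X_1^2)/L,\\
\Big|\sum_{q\ge2}c^i_{1q}W_{11i}W_{qqi}\Big|&\le C_AX_i^2\qquad(i\ge2).
\end{align*}

Now fix $A$ so that $A\min f\ge C+2$. For large $L$ we obtain $T\ge\sum X_i^2-C_A$. Then \eqref{maxP} yields $L^2\le C_A$, which completes the proof of Theorem \ref{thm3}(i). \qed

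\medskip

From (i) and \eqref{basic} we get $\lambda_l\ge c$. Since $\sigma_{l-1}(\lambda|p)\ge\lambda_l^{l-1}$, the equation is uniformly elliptic:
\begin{equation}\label{elliptic}
c\le\cF^p\le C,\qquad\text{and also}\qquad \partial\cF/\partial b_l\ge c .
\end{equation}

\subsubsection{Lower bound for the principal radii}

We now assume that $W_{b_j}\ge0$ for $j\le n-1$, and prove Theorem \ref{thm3}(ii).

\smallskip
\noindent{\it Step 1: a differential inequality for $\lambda_n$.} Let $\psi$ be a smooth function touching $\lambda_n$ from below at $x_0$. We claim that, at $x_0$,
\begin{equation}\label{visc}
\sum_i\cF^i\psi_{ii}\le C\big(\lambda_n+|\nabla\psi|+|\nabla\psi|^2\big).
\end{equation}

Diagonalize $W$ at $x_0$. Let $B$ be the set of indices $p$ with $\lambda_p=\lambda_n$, and let $G$ be its complement. The standard variation formulas for the least eigenvalue (see \cite[Lemma 5]{BCD}) state that
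\[
W_{pqi}=\psi_i\delta_{pq}\quad(p,q\in B),\qquad
\psi_{ii}\le W_{nnii}-2\sum_{q\in G}\frac{W_{nqi}^2}{\lambda_q-\lambda_n}.
\]
Put $\xi_p=W_{ppn}$ and $\eta_j=(b_j)_n$. Differentiating \eqref{var} in the direction $e_n$ gives $D\cF[\xi,\eta]=0$ and
\[
\sum_i\cF^iW_{iinn}=-D^2\cF[\xi,\eta]+\sum_{p\ne q}\cF^{pq}W_{pqn}^2-\sum_j\frac{\partial\cF}{\partial b_j}(b_j)_{nn}.
\]
In the middle sum, the terms with $p,q\in B$ vanish. For any other pair, say with $q\in G$, we have $\cF^{pq}\le\cF^p/\lambda_q$. So the contribution $2\cF^{pq}W_{pqn}^2$ of this pair is absorbed by the term $-2\cF^pW_{nqp}^2/(\lambda_q-\lambda_n)$ in the bound for $\cF^p\psi_{pp}$.

By \eqref{comm} and the Euler identity $\sum_i\cF^i\lambda_i=\sum_jb_j\,\partial\cF/\partial b_j$, we conclude that
\begin{equation}\label{almost}
\begin{split}
\sum_i\cF^i\psi_{ii}\le{}&-D^2\cF[\xi,\eta]-2\sum_{q\in G}\cF^q\frac{\xi_q^2}{\lambda_q}\\
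&-\sum_j\frac{\partial\cF}{\partial b_j}\big((b_j)_{nn}+b_j\big)+C\lambda_n .
\end{split}
\end{equation}
In the last sum, the terms with $j\le n-1$ are non-negative by hypothesis. The term with $j=n$ is $O(\lambda_n)$, because $\sigma_n\le C\lambda_n$.

It remains to bound the first line of \eqref{almost}. For $p\in B$ we have $\xi_p=\psi_n$. Let $\tilde\xi$ be obtained from $\xi$ by replacing these entries with zero. By \eqref{elliptic}, we can change $\eta_l$ by $O(|\psi_n|)$ to obtain $\tilde\eta$ with $D\cF[\tilde\xi,\tilde\eta]=0$. Let $Q=Q(\tilde\xi,\tilde\eta)$. Proposition \ref{convex} and \eqref{coercive} give
\[
Q\ge0,\qquad |\tilde\xi|\le C\big(\sqrt Q+1+|\psi_n|\big).
\]
As the second derivatives of $\cF$ are bounded, the first line of \eqref{almost} is at most
\[
-Q+C|\psi_n|\big(|\tilde\xi|+1+|\psi_n|\big)\le C\big(|\psi_n|+\psi_n^2\big).
\]
This proves \eqref{visc}.

\smallskip
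\noindent{\it Step 2: a lower bound on average.} Let $K$ be the convex set with support function $u$, and let $\omega(x)=u(x)+u(-x)$ be its width. Since $n\int u=\int\sigma_1(W)\ge c$, the diameter $D$ of $K$ is at least $c$. There is a unit vector $e$ with $\omega(x)\ge D|x\cdot e|$ for all $x$. By (i), $\nabla^2\omega\le C$.

Compare $\omega$ at a minimum point with its values within distance $\theta\le1$ of that point. This gives
\[
\min\omega\ge D\sin\theta-C\theta^2 .
\]
Choosing $\theta$ small, we get $\min\omega\ge c$. So $K$ contains a ball of radius $c$, and
\begin{equation}\label{average}
c\le|\partial K|=\int_{\Sn}\sigma_n(W)\le C\int_{\Sn}\lambda_n .
\end{equation}

\smallskip
\noindent{\it Step 3: the weak Harnack inequality.} Let $w=1-e^{-M\lambda_n}$. By (i), \eqref{elliptic} and \eqref{visc}, we can fix $M=M(n,\Lambda)$ so that $w\ge0$ satisfies
\[
\sum_i\cF^iw_{ii}\le C\big(w+|\nabla w|\big)
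\]
in the viscosity sense. The weak Harnack inequality \cite{CC,Trudinger} gives $\|w\|_{L^\epsilon(B_{2r})}\le C\inf_{B_r}w$ on small concentric balls, for some $\epsilon=\epsilon(n,\Lambda)\in(0,1)$. Applying it along chains of overlapping balls, we obtain $\|w\|_{L^\epsilon(\Sn)}\le C\min w$. The left side is at least $c$ by \eqref{average}. Hence $\lambda_n\ge c$, and Theorem \ref{thm3} is proved. \qed

\subsubsection{Higher order estimates}

Let $\Pi$ be the $L^2$ projection onto the span of $x_1,\dots,x_{n+1}$. Adding a linear function to $u$ does not change $W_u$.

\begin{proposition}\label{higher}
In the situation of Theorem \ref{thm3}(ii), suppose that the $b_j$ are smooth and $\Pi u=0$. Then for every $m$, $\|u\|_{C^m(\Sn)}$ is bounded in terms of $n$, $m$, $\Lambda$ and $\max_j\|b_j\|_{C^{m+2}}$.
\end{proposition}

\begin{proof}
Since $\Delta u+nu$ is bounded and $\Pi u=0$, the function $u$ is bounded.

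By Theorem \ref{thm3}, $\partial K$ has principal curvatures in $[c,C]$. Near each of its points it is the graph of a convex function $v$ over a ball of definite radius. Its Weingarten map is represented by a symmetric matrix $S$, which is linear in $D^2v$ with coefficients depending smoothly on $Dv$. The equation becomes
\[
\sum_j b_j(\nu)^j\sigma_j(S^{-1})=1,
\]
where the normal $\nu$ is a smooth function of $Dv$.

The left side is a convex function of $S>0$, because it is a convex symmetric function of the eigenvalues of $S$. It is uniformly monotone on $c\le S\le C$. The Evans-Krylov theorem \cite{CC} therefore gives a H\"older estimate for $S$. The Gauss map is uniformly bi-Lipschitz, so $W=S^{-1}$ satisfies a H\"older estimate on $\Sn$. Schauder theory gives the rest.
\end{proof}

\subsection{Existence via degree theory}

We do not deform the data to a constant, since it is not clear how to preserve \eqref{centroid} and \eqref{GMcond} together. We deform the operator to its lowest order part. The starting point is the following known result.

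\begin{proposition}\label{known}
Let $f\in C^\infty(\Sn)$ be positive with $\Pi f=0$. If $l<n$, assume that $W_{f^{-1/l}}\ge0$. Then $\sigma_l(W_u)=f$ has exactly one smooth solution with $W_u>0$ and $\Pi u=0$. The kernel of the linearized operator at this solution consists of the linear functions.
\end{proposition}

Existence is due to \cite{CY,Pog} for $l=n$ and to \cite{GM,STW} for $l<n$. Uniqueness is the Alexandrov-Fenchel-Jessen theorem, and the statement on the kernel goes back to Hilbert and Alexandrov, see \cite{Schneider,GM}.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $l$ be the least index with $\alpha_l>0$. Write \eqref{main} in the form \eqref{normalized}. The $a_j$ are then constants, and $\Pi f=0$. Fix $\gamma\in(0,1)$ and let $\mathcal U=\{u\in C^{2,\gamma}(\Sn):W_u>0\}$. For $t\in[0,1]$, define $\mathcal T_t:\mathcal U\to C^\gamma(\Sn)$ by
\begin{equation}\label{homotopy}
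\mathcal T_t(u)=\sigma_l(W_u)+\sum_{j>l}t^ja_j\sigma_j(W_u)-f+\Pi u .
\end{equation}
This map is smooth in $(t,u)$. Its derivative in $u$ is an elliptic operator plus an operator of finite rank, so it is Fredholm of index zero.

Suppose that $\mathcal T_t(u)=0$. Since $\Pi\sigma_j(W_u)=0$ for all $j$, applying $\Pi$ gives $\Pi u=0$. Hence $u$ is smooth and solves \eqref{var}, with $b_j$ replaced by $tb_j$ for $j>l$. The hypotheses of Theorem \ref{thm3}(ii) hold with $\Lambda$ independent of $t$. By that theorem and Proposition \ref{higher}, the zero set of $\mathcal T$ is a compact subset of $[0,1]\times\mathcal U$.

Fredholm maps are locally proper, so $\mathcal T$ is proper on a closed neighborhood of its zero set. Thus Smale's mod $2$ degree \cite{Smale} of $\mathcal T_t$ at $0$ is defined and independent of $t$.

By Proposition \ref{known}, $\mathcal T_0$ has exactly one zero. If $v$ lies in the kernel of the derivative there, applying $\Pi$ gives $\Pi v=0$. Then $v$ is linear by Proposition \ref{known}, so $v=0$. The zero is therefore non-degenerate, and the degree is $1$. It follows that $\mathcal T_1$ has a zero, which is the required solution.
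\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $h$ is $\mathcal G$-invariant, then the vector $\int x\,h\,dx$ is fixed by $\mathcal G$, so $\Pi h=0$. Restrict \eqref{homotopy} to invariant functions. The term $\Pi u$ then vanishes, and $\mathcal T_t$ takes invariant values. Its derivative is still Fredholm of index zero, since it is homotopic to $\Delta-1$ through invariant elliptic operators.

Proposition \ref{known} applies to $f=b_l^{-l}$, and the solution it provides is invariant by uniqueness. The zero set is compact by Theorem \ref{thm3} and Proposition \ref{higher}. The degree argument is the same as before.
\end{proof}

\section{The degenerate case}

We prove Theorem \ref{thm4}. The reason for the difference between $\ell=0$ and $\ell\ge1$ is simple. If one eigenvalue is much larger than the others and $\ell\geq1$, it cancels from $\sigma_k/\sigma_\ell$ to leading order. Put $\beta=(k-\ell)/p$, so that $\beta>1$.

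\subsection{On the sphere}

Let $0<a\le1/N$ and $d^2=Na$, so that $a\le d$. Consider the support function of an ellipsoid of revolution,
\[
u(x)=\sqrt{a^2+(d^2-a^2)x_{n+1}^2},\qquad x\in\Sn .
\]
Its principal radii are $a^2d^2/u^3$, with multiplicity one, and $a^2/u$, with multiplicity $n-1$. On the equator the first equals $d^2/a=N$. With $y=u^2/d^2\in(0,1]$, define
\[
g=\Big(\frac{\sigma_k}{\sigma_\ell}(W_u)\Big)^{1/p}
=\Big(\frac{a^2}u\Big)^{\beta}\left(\frac{\binom{n-1}{k-1}+\binom{n-1}{k}y}{\binom{n-1}{\ell-1}+\binom{n-1}{\ell}y}\right)^{1/p}.
\]
Since $\ell\ge1$, the last factor is a smooth positive function of $y\in[0,1]$. For $m=1,2$ we have $|\nabla^my|\le C$ and $|\nabla^m\log u|\le C(d/a)^m$. Also $a^2/u\le a$. Hence
\[
\|g\|_{C^2}\le Ca^\beta(d/a)^2=CNa^{\beta-1},
\]
with $C$ depending only on $n$ and $p$. This is at most $1$ when $a$ is small, which proves (i).

\subsection{On a ball}

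For $(t,y)\in\mathbb R\times\mathbb R^{n-1}$, let
\[
V(t,y)=\sqrt{t^2+\big(N^{-1}+|y|^2\big)^2},\qquad U=V+\tfrac12\big(t^2+|y|^2\big).
\]
The function $V$ is smooth and convex, so $M=D^2U\ge I$. On $\{|y|\le1\}$, the matrix $M$ and its first two derivatives are bounded by a constant depending on $n$ and $N$. On the part of this set where $V\ge1/2$, we have $|M|\le C(n)$.

For $0<\epsilon\le1$, put $u(x)=\epsilon^2U(x_1/\epsilon,x_2,\dots,x_n)$. Then $D^2u=EME$ with $E=\mathrm{diag}(1,\epsilon,\dots,\epsilon)$. We have $|u|\le C(n)$ on $B$ and $u_{11}(0)=1+N$. On $\partial B$, either $t^2\ge1/2$ or $|y|^2\ge1/2$. So $V\ge1/2$ and $|D^2u|\le C(n)$ there.

Let $A_j$ be the sum of the principal $j\times j$ minors of $M$ that contain the first index, and let $B_j$ be the sum of the others. For $j\ge1$ we have $A_j\ge1$, $B_j\ge0$ and
\[
\sigma_j(D^2u)=\epsilon^{2(j-1)}\big(A_j+\epsilon^2B_j\big).
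\]
Therefore
\[
g=\Big(\frac{\sigma_k}{\sigma_\ell}(D^2u)\Big)^{1/p}=\epsilon^{2\beta}\Big(\frac{A_k+\epsilon^2B_k}{A_\ell+\epsilon^2B_\ell}\Big)^{1/p}.
\]
The last factor is bounded in $C^2$ as a function of $(t,y)$, uniformly in $\epsilon$. Hence $\|g\|_{C^2(B)}\le C(n,p,N)\,\epsilon^{2\beta-2}$, which is at most $1$ when $\epsilon$ is small. This proves (ii). \qed

\section{Further remarks}

By \eqref{Theta}, equation \eqref{var} prescribes the relation
\[
\sigma_n(\kappa)=\sum_{j=l}^n b_j(\nu)^j\,\sigma_{n-j}(\kappa)
\]
between the principal curvatures and the normal of a closed convex hypersurface. This is Krylov's equation \cite{Krylov}, with coefficients given on the Gauss image. The hypothesis of Theorem \ref{thm2} says that $b_l,\dots,b_{n-1}$ are support functions.

Theorem \ref{thm2} also gives convex solutions of \eqref{GZeq} in the case $\sigma_k+\alpha\sigma_{k-1}=\alpha_0$. It applies when $\alpha$ and $\alpha_0$ are smooth, positive and $\mathcal G$-invariant, and $\alpha_0^{-1/k}$ and $(\alpha/\alpha_0)^{1/(k-1)}$ are support functions.

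Our results have three limitations. First, as for a single area measure, condition \eqref{GMcond} is sufficient but not necessary, and we do not characterize all admissible $\phi$. Second, the degree argument says nothing about uniqueness. Third, Proposition \ref{convex} uses the signs in \eqref{var}, and we do not claim a full rank theorem for \eqref{GZeq} with general coefficients.

\end{document}
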